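\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\SL}{SL}

\title[Horospherical Sarkisov programs of bounded length]{Sarkisov programs of bounded length for horospherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An equivariant birational map between horospherical Mori fibre spaces $X/S$ and $Y/T$ of rank different from two is a composition of a number of equivariant Sarkisov links which is bounded independently of the map. The bound is linear in the number of closed orbits of $X$ and $Y$, counted with multiplicities. The linear growth is optimal, and neither the hypothesis on the rank nor the multiplicities can be removed.
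\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive complex algebraic group. A normal $G$-variety is horospherical if it has an open orbit $G/H$ which is a torus bundle over a flag variety. The dimension $n$ of the torus is called the \emph{rank}. Toric varieties are the case where the flag variety is a point.

A minimal model program from a horospherical variety ends with a Mori fibre space, which is far from unique. By \cite{Cor95} and \cite{HM13}, a birational map between Mori fibre spaces is a composition of \emph{Sarkisov links}, and by \cite{Flo20} an equivariant map for a connected group is a composition of equivariant links. Floris and Pasquier \cite[Theorem 1]{FP22}, building on \cite{Pas15}, proved that two equivariantly birational horospherical Mori fibre spaces are joined by a horospherical Sarkisov program, whose links are read on a two-parameter family of moment polytopes.

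In these works the number of links is governed by a resolution of the birational map, and so it depends on the map. The original algorithm of Sarkisov, now known to terminate in every dimension \cite{He23,Has26}, also starts from invariants of the map. A conjecture of Corti predicts a uniform bound for Fano threefolds when one is free to change the map, and Vikulova \cite{Vik26} proved its analogue for del Pezzo surfaces. Individual toric links are studied in \cite{BBK22,Gue22,Miu22}. We know of no earlier bound which is uniform over all maps, even for monomial transformations of $\PP^3$.

We prove such a bound. For a projective $\Q$-factorial horospherical variety $X$, set
\[
\mu(X)=\sum_{O}\ |\mathrm{Cl}(\mathcal O_{X,O})|,
\]
where $O$ runs over the closed orbits. If $X$ is smooth or locally factorial, then $\mu(X)$ is the number of closed orbits, which is at most $\binom{\rho(X)+n}{n}$.

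\begin{teo}\label{thm:intro}
Let $X/S$ and $Y/T$ be horospherical Mori fibre spaces of rank $n\geq1$, with $n\neq2$. Every $G$-equivariant birational map $X\dashrightarrow Y$ is a composition of at most
\[
4n^2\bigl(\mu(X)+\mu(Y)\bigr)+510\,n
\]
$G$-equivariant Sarkisov links going from $X/S$ to $Y/T$.
\end{teo}

In rank zero one link is enough. Theorem~\ref{thm:intro} is part of Theorem~\ref{thm:main}, where we also show that the statement fails for every $G/H$ of rank two, and that the linear growth in $\mu$ is optimal for every $G/H$ of higher rank. Each of our links is read on a two-parameter family of moment polytopes, as in \cite{FP22}, but we let the family change along the way (Remark~\ref{rem:polytopes}).

The following case is a step of the proof.

\begin{teo}\label{thm:monomial}
For $n\geq3$, every monomial Cremona transformation of $\PP^n$ is a composition of at most $500\,n$ toric Sarkisov links.
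\end{teo}

The order of growth in $n$ is optimal, since the standard involution contracts $n+1$ divisors and a link contracts at most one.

For smooth varieties, Theorem~\ref{thm:intro} gives a bound in terms of the rank and the Picard numbers. One would like the same for all Mori fibre spaces. It holds for toric threefolds (Proposition~\ref{prop:threefolds}), but it is false in general.

\begin{teo}\label{thm:picard}
For every $n\geq5$ there are a horospherical homogeneous space $G/H$ of rank $n$ and Mori fibre spaces $Y/T$ and $X_j/S_j$, all $G/H$-embeddings, with the following properties. The Picard numbers $\rho(X_j)$ are bounded. The least number of equivariant links joining $X_j/S_j$ to $Y/T$ tends to infinity, and is at least $c\log\mu(X_j)$ for some $c>0$.
\end{teo}

We do not know whether the Picard numbers suffice in ranks three and four, or for toric varieties of dimension at least four. We have not tried to optimise the constants.

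The idea of the proof of Theorem~\ref{thm:intro} is to simplify $X$ and $Y$ separately, without resolving the map. A suitably minimal lattice point near the fan of $X$ starts a link. Such links remove the colours and make the base terminal, at a cost linear in $\mu(X)$. Over a terminal base, twists of any size are undone by a few links, and we reach a $\PP^n$-bundle over the flag variety. Two such bundles are compared using the bounded generation of $\SL_3(\Z)$, due to Carter and Keller \cite{CK84}. The appendices treat toric threefolds and the examples of Theorem~\ref{thm:picard}.

\section{Horospherical varieties}\label{sec:horo}

We fix the notation and collect standard facts, for which we refer to \cite{Kno91,Bri93,Pas15,Pas17}.

Let $G/H$ be horospherical and let $P=N_G(H)$. Let $M$ be the character lattice of the torus $P/H$, and $N\cong\Z^n$ its dual. The \emph{colours} are the prime divisors $D_\alpha$ of $G/H$ stable under a Borel subgroup $B$. They are indexed by the simple roots $\alpha$ which are not simple roots of $P$. Each has a vector $\alpha^\vee_M\in N$, and a coefficient $a_\alpha\geq2$ in the standard anticanonical divisor. An equivariant birational map identifies the open orbits. We therefore regard its source and target as $G/H$-embeddings, and all birational maps between embeddings are the identity on $G/H$.

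\begin{defi}
A \emph{generator} is either a primitive vector $v\in N$, which we call a \emph{$G$-stable generator}, or a colour, which we place at the point $v=\alpha^\vee_M/a_\alpha$ of $N_\Q$. We set $\hat v=v$ in the first case and $\hat v=\alpha_M^\vee$ in the second. Distinct generators may lie at the same point.
\end{defi}

A \emph{model} is a projective $\Q$-factorial $G/H$-embedding. Models correspond to complete projective simplicial fans in which each ray is labelled by one generator spanning it. We call these labels the generators of the model. The $B$-stable prime divisors of a model $X$ correspond to its $G$-stable generators and to all the colours, and their number is $\rho(X)+n$. We have
\[
\mu(X)=\sum|\det(\hat v_1,\dots,\hat v_n)|,
\]
where the sum is over the maximal cones $\langle v_1,\dots,v_n\rangle$. If no colour is a generator of $X$, then $X=G\times^PX_0$ for the toric variety $X_0$ with the same fan. We identify toric varieties with their fans.

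Following Reid \cite{Rei83}, the \emph{shed} $\Sh(X)$ is the union of the simplices $\conv(0,v_1,\dots,v_n)$ over the maximal cones. The log discrepancy of a primitive vector of $N$ is given by the piecewise linear function equal to $1$ on the generators of $X$. Hence \emph{$X$ is terminal if and only if the only nonzero lattice points of $\Sh(X)$ are the $G$-stable generators of $X$}.

Let $X\to R$ be a contraction from a model to a normal projective variety. It is equivariant, and $R$ is horospherical, with a projection $\pi$ from $N$ onto the lattice of $R$. For a maximal cone $\omega$ of $R$, let $V_\omega$ be the set of $B$-stable prime divisors of $X$ whose image contains the closed orbit attached to $\omega$. We view $V_\omega$ as a set of generators. It consists of the $G$-stable generators $v$ of $X$ with $\pi(v)\in\omega$, the colours of $\omega$, and the colours which dominate $R$. Set
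\[
\Delta_\omega=\conv(\{0\}\cup V_\omega).
\]
The cone spanned by $V_\omega$ is $\pi^{-1}(\omega)$, and it is subdivided by cones of $X$ with generators in $V_\omega$. The space $N_1(X)$ is the space of linear relations between the points attached to the $B$-stable prime divisors. Its subspace $N_1(X/R)$ is spanned by the relations supported in one of the $V_\omega$.

A \emph{circuit} is a minimal linearly dependent set of generators. It is \emph{positive} if its relation has positive coefficients. Volumes are normalised so that unimodular simplices have volume $1$. A lattice simplex of volume $m$ has at most $m-1$ lattice points besides its vertices, as one sees by triangulating it with all its lattice points.

\section{Minimal Model Program and Sarkisov links}\label{sec:links}

The total space of a Mori fibre space is always a terminal model. Let $X/S$ be a Mori fibre space. The $B$-stable prime divisors which dominate $S$ form a positive circuit $I$ spanning $\ker\pi$, and its relation spans $N_1(X/S)$. So for each maximal cone $\sigma$ of $S$, the set $V_\sigma$ consists of $I$ and of one generator above each ray of $\sigma$. The maximal cones of $X$ are spanned by the sets $V_\sigma\setminus\{i\}$ with $i\in I$. It follows that
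\begin{equation}\label{eq:simplex}
\Delta_\sigma=\Sh(X)\cap\pi^{-1}(\sigma)\quad\text{is a simplex with set of vertices }V_\sigma .
\end{equation}
Either $|I|\geq2$ and $I$ consists of generators of $X$, or $I$ is a single colour with $\alpha_M^\vee=0$.

A \emph{move} is a birational map between terminal models which is an extremal divisorial contraction, the inverse of one, a flip, a flop or an antiflip. A \emph{Sarkisov link} from $X/S$ to $X'/S'$ is a diagram
\[
S\longleftarrow X\longleftarrow W\dashrightarrow W'\longrightarrow X'\longrightarrow S'
\]
over a variety $R$ with $\rho(W/R)=2$, given by the two-ray game of $W/R$. The map $W\dashrightarrow W'$ is a sequence of small moves. Either $W\to X$ is an extremal divisorial contraction and $S=R$, or $W=X$ and $\rho(S/R)=1$; the same holds on the right. As usual, all the birational models in a link are terminal. All our links are equivariant.

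For a contraction $W\to R$ from a model we consider the following condition.
\begin{itemize}
\item[$(*)$] For each maximal cone $\omega$ of $R$, every nonzero lattice point of $\Delta_\omega$ is a $G$-stable generator $v\in V_\omega$, and $v\notin\conv(\{0\}\cup V_\omega\setminus\{v\})$.
\end{itemize}

\begin{lem}\label{lem:move}
Let $X\dashrightarrow X'$ be a move with $\rho(X)\geq\rho(X')$, and let $X\to R$ be its extremal contraction. There is a circuit $J$ such that each $V_\omega$ is either a basis of $N_\Q$, or has $n+1$ elements and contains $J$. Moreover $X\to R$ satisfies $(*)$.
\end{lem}

\begin{proof}
The first assertion holds since $N_1(X/R)$ is a line. If $V_\omega$ is a basis, then $\Delta_\omega$ is a simplex of $\Sh(X)$. Otherwise $\omega$ has exactly two triangulations with generators in $V_\omega$, namely those of $X$ and $X'$. The piecewise linear function equal to $1$ on the generators is convex for one of them, and $\Delta_\omega$ is the part of the corresponding shed lying in $\omega$. So a nonzero lattice point of $\Delta_\omega$ is a $G$-stable generator $v$. If $v$ were in the convex hull of $0$ and the other $n$ generators, these would span a cone of $X'$, and $X'$ would not be terminal.
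\end{proof}

We say that $W/R$ \emph{dominates} a Mori fibre space $X/S$ if $W\dashrightarrow X$ is a birational contraction and $W\to R$ factors through a contraction $S\to R$. The next criterion translates the rank $2$ fibrations of \cite{BLZ21}. Compare with \cite{BBK22,Miu22} in the toric case.

\begin{prop}\label{prop:criterion}
Let $W\to R$ be a contraction satisfying $(*)$, with $\dim R<\dim W$ and $\rho(W/R)=2$. Then $W/R$ dominates exactly two Mori fibre spaces, and they are joined by a link.
\end{prop}

\begin{proof}
Let $W'$ be a model over $R$ whose $G$-stable generators are among those of $W$. Each simplex of $\Sh(W')$ is spanned by $0$ and a subset of some $V_\omega$, so $W'$ is terminal by $(*)$. Thus every $D$-MMP from $W$ over $R$, for any divisor $D$, passes only through terminal models. Moreover $W/R$ is a relative Mori dream space, $-K_W$ is big, and $R$ carries a klt boundary, since these varieties are horospherical. These properties say that $W/R$ is a rank $2$ fibration. By \cite[Lemma 3.7]{BLZ21}, a rank $2$ fibration dominates exactly two Mori fibre spaces, and they are the ends of a Sarkisov link. The link is equivariant because $G$ is connected.
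\end{proof}

\begin{rem}\label{rem:polytopes}
Let $A$ be the pull-back to $W$ of an ample divisor on $R$, and let $D_1,D_2$ be $B$-stable divisors giving a basis of $N^1(W/R)$. The varieties in the link are the ample models of the effective classes $A+\delta D_1+\epsilon D_2$, for small $(\delta,\epsilon)\in\Q^2$. So the link is read around the origin on the family of moment polytopes $Q_{A+\delta D_1+\epsilon D_2}$, as in \cite{FP22}.
\end{rem}

\begin{lem}\label{lem:length}
A link consists of at most $n+2$ moves.
\end{lem}

\begin{proof}
For $W\to R$, all the sets $V_\omega$ contain the circuit $I$ of $X/S$. Since their relations span the plane $N_1(W/R)$, one of them supports this whole plane. It has $n+2$ elements, hence at most $n+2$ circuits. The moves correspond to distinct rays in the interior of the relative effective cone, which lies in a half-plane. So their relations are pairwise non-proportional, and their circuits are distinct.
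\end{proof}

\section{Twisted products of toric varieties}\label{sec:twisted}

In this section all varieties are toric.

\subsection{Links over a terminal base}

Let $N_0\subseteq N$ be a saturated sublattice. Let $F$ be a complete projective fan for $N_0$, and $\Sigma$ a complete projective simplicial fan for $N/N_0$. Choose a lift $s(u)\in N$ of each generator $u$ of $\Sigma$. The \emph{twisted product} $F*\Sigma$ is the complete fan whose cones are the sums of a cone of $F$ and of a cone $\langle s(u_1),\dots,s(u_k)\rangle$, with $\langle u_1,\dots,u_k\rangle\in\Sigma$. We omit the lifts from the notation.

This fan is projective. Indeed, one extends a strictly convex support function of $F$ by zero on the lifts, and adds a large multiple of a strictly convex support function of $\Sigma$. A fan $F*(F'*\Sigma)$ is also of the form $(F*F')*\Sigma$, and conversely.

If $F$ and $\Sigma$ are terminal models, then so is $F*\Sigma$, \emph{for every choice of the lifts}. Indeed a lattice point of its shed projects to $0$ or to a generator $u$, so it lies in $\Sh(F)$ or equals $s(u)$. If moreover $F/F_0$ is a Mori fibre space, then so is $F*\Sigma\to F_0*\Sigma$.

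\begin{lem}\label{lem:twist}
Let $\Sigma$ be a terminal model.
\begin{enumerate}
\item A link $F\dashrightarrow F'$ given by Proposition~\ref{prop:criterion} induces a link $F*\Sigma\dashrightarrow F'*\Sigma$.
\item A move $\Sigma\dashrightarrow\Sigma'$ induces a link from $(\PP^a*\Sigma)/\Sigma$ to $(\PP^a*\Sigma')/\Sigma'$, for any lifts which agree on the common generators.
\item Adding a primitive vector of $N_0$ to one of the lifts of $(\PP^a*\Sigma)/\Sigma$ is a link. If $a\geq2$, adding any vector of $N_0$ takes at most two links.
\item Consider $\PP^a*(\PP^1*\Sigma)$, where $\PP^a$ has generators $f_0,\dots,f_a$ and $\PP^1$ has generators $\pm u$. If $s(u)+s(-u)=f_0$, there is a link to $(\PP^{a+1}*\Sigma)/\Sigma$, where $\PP^{a+1}$ has generators $f_1,\dots,f_a,s(u),s(-u)$.
\end{enumerate}
All these links are given by Proposition~\ref{prop:criterion}.
\end{lem}

\begin{proof}
In each case we give $W/R$, of relative Picard number two, which dominates the two Mori fibre spaces. We check $(*)$ by projecting $\Delta_\omega$ to $(N/N_0)_\R$. The only lattice points of the image are its vertices, so it suffices to look at the faces of $\Delta_\omega$ above them.

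(1) If the link comes from $W_0/R_0$, take $W_0*\Sigma\to R_0*\Sigma$. The face above $0$ is one of the polytopes of $W_0/R_0$, and the face above a generator $u$ is the point $s(u)$.

(2) Assume $\rho(\Sigma)\geq\rho(\Sigma')$. Take $W=\PP^a*\Sigma$, and let $\Sigma\to R$ be the contraction of the move. The claim on the image follows from Lemma~\ref{lem:move}. The faces in question are $\Sh(\PP^a)$ and the points $s(u)$.

(3) Take $R=\Sigma$, and let $W$ be the star subdivision at the new lift. The faces are $\Sh(\PP^a)$, some points $s(u)$, and possibly the segment joining the two lifts, which has no other lattice point. For the second assertion, write a vector of $\Z^a$ as the sum of the primitive vectors $(1,x_2-1,x_3,\dots,x_a)$ and $(x_1-1,1,0,\dots,0)$.

(4) By (1) we may assume that $\Sigma$ is a point. Then $W=\PP^a*\PP^1$ is the blow-up of $\PP^{a+1}$ along a linear subspace of codimension two. It is smooth and Fano, so it satisfies $(*)$ over a point.
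\end{proof}

\subsection{Bott towers and projective spaces}

Let $e=(e_1,\dots,e_n)$ be a basis of $N$, and let $N_i$ be spanned by $e_1,\dots,e_i$. A \emph{Bott tower adapted to $e$} is an iterated twisted product $\PP^1*\dots*\PP^1$ with generators $u_i^\pm\in\pm e_i+N_{i-1}$. We view it as a Mori fibre space with circuit $\{\pm e_1\}$. This notion depends only on the flag $(N_i)$. Let $\PP^a_e$ be the projective space with generators $-e_1,\dots,-e_a,e_1+\dots+e_a$.

\begin{prop}\label{prop:bott}
If $n\geq3$, a Bott tower adapted to $e$ is joined to $\PP^n_e$ by at most $5n-1$ links.
\end{prop}

\begin{proof}
Suppose first that $n=3$. The base $\Sigma$ is a Hirzebruch surface, with generators $(\pm1,0)$, $(c,1)$, $(c',-1)$ in $N/N_1$.

We claim that for any $q\neq0$, two links replace $u_3^+$ by $w=u_3^++e_1+qe_2$. Let $\Sigma^\sharp$ be obtained from $\Sigma$ by adding the generator $(c+q,1)$. Let $W=\PP^1*\Sigma^\sharp$, where this generator is lifted to $w$. The surface $\Sigma^\sharp$ is usually singular, but $W\to\Sigma$ satisfies $(*)$. Indeed, the only new polytope is
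\[
\conv(e_1,-e_1,u_2^{\pm},u_3^+,w),
\]
where $\pm$ is the sign of $q$. Its third coordinate lies between $0$ and $1$. The face at level $0$ is a triangle whose lattice points are its vertices and $0$. The face at level $1$ is the primitive segment $[u_3^+,w]$. Proposition~\ref{prop:criterion} gives a link from the tower to $W/\Sigma^\sharp$. By symmetry there is a link from the new tower to $W/\Sigma^\sharp$, and the claim follows.

Using the claim we arrange that $c+c'=-1$. Then the generator $(-1,0)$ is a $(-1)$-curve of $\Sigma$. By Lemma~\ref{lem:twist}(2), contracting it and extracting it again takes two links, and we may choose its new lift to be $-e_2$. In the same way, four more links replace $u_2^+$ by $e_1+e_2$. Now Lemma~\ref{lem:twist}(4) applies with $f_0=e_1$. After at most nine links we have reached $\PP^2_e*\PP^1$.

For any $n\geq3$, Lemma~\ref{lem:twist}(1) now shows that nine links lead to the twisted product of $\PP_e^2$ with a Bott tower for $N/N_2$. Suppose that we have the twisted product of $\PP^a_e$ with a Bott tower for $N/N_a$, where $2\leq a<n$. By Lemma~\ref{lem:twist}(3), four links replace $u_{a+1}^-$ and $u_{a+1}^+$ by $-e_{a+1}$ and $e_1+\dots+e_{a+1}$. By Lemma~\ref{lem:twist}(4), one more link gives the fibre $\PP_e^{a+1}$. The total is $9+5(n-2)$.
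\end{proof}

Carter and Keller \cite{CK84} proved that every element of $\SL_3(\Z)$ is a product of at most $48$ elementary matrices. The following consequence is known, and we recall the argument of Tavgen' \cite{Tav90}. Let $U^+$ and $U^-$ be the groups of upper and lower unitriangular integer matrices.

\begin{lem}\label{lem:CK}
For $n\geq3$ we have $\SL_n(\Z)=U^+U^-\cdots U^-U^+$, with $49$ factors.
\end{lem}

\begin{proof}
For $n=3$, group the $48$ elementary matrices into alternating blocks. In general, let $L\cong\SL_3(\Z)$ be a diagonal block on three consecutive indices. Then $U^\pm=(U^\pm\cap L)\,U_L^\pm$, where the block unitriangular groups $U_L^\pm$ are normalised by $L$. So the product in the statement equals $L\cdot U_L^+U_L^-\cdots U_L^+$, and it is stable under left multiplication by $L$. These subgroups $L$ generate $\SL_n(\Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monomial}]
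We must join $\PP^n_e$ to $\PP^n_{e'}$, for any two bases $e,e'$. Let $C_e\cong(\PP^1)^n$ be the fan with generators $\pm e_i$. It is a Bott tower adapted to $e$, and also to the reversed basis. Its two Mori fibre space structures are joined by one link over $(\PP^1)^{n-2}$.

If $u\in U^+$, then $C_e$ and $C_{eu}$ are both adapted to $e$, so $10n-2$ links join them by Proposition~\ref{prop:bott}. If $u\in U^-$, the same holds with the reversed bases. Changing the sign of $e'_n$ does not change $C_{e'}$, so by Lemma~\ref{lem:CK} at most $49(10n-2)+48$ links join $C_e$ to $C_{e'}$. Adding $5n-1$ links at each end gives fewer than $500n$.
\end{proof}

\section{Links from lattice points}\label{sec:points}

We return to horospherical varieties, of rank $n\geq1$. Let $X/S$ be a Mori fibre space with circuit $I$. The letter $\sigma$ denotes maximal cones of $S$. For $w\in N\setminus\Sh(X)$, set
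\[
K(w)=\bigcup_{\sigma\ni\pi(w)}\conv(\Delta_\sigma,w)\setminus\Delta_\sigma .
\]
By \eqref{eq:simplex}, this set is disjoint from $\Sh(X)$.

\begin{lem}\label{lem:extract}
Assume that for every $\sigma\ni\pi(w)$, the $G$-stable generators in $V_\sigma$ are vertices of $\conv(\Delta_\sigma,w)$. Then there are a lattice point $w'\in K(w)$ and a link over $S$ from $X/S$ to some $X'/S'$ such that:
\begin{enumerate}
\item $w'$ is a $G$-stable generator of $X'$;
\item the generators of each cone of $X'$ lie in some $V_\sigma$, or in some $V_\sigma\cup\{w'\}$ with $\pi(w')\in\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w'\in K(w)\cap N$ be different from $w$. Write $w'=tw+(1-t)y$ with $0<t<1$, $y\in\Delta_\sigma$ and $\pi(w)\in\sigma$. If $\sigma'$ contains $\pi(w')$, then the face $\sigma\cap\sigma'$ of $\sigma$ contains $\pi(w)$ and $\pi(y)$. So $y\in\Delta_{\sigma'}$ and
\[
\conv(\Delta_{\sigma'},w')\subseteq\conv(\Delta_{\sigma'},w).
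\]
Hence $w'$ satisfies the hypothesis of the lemma. As $w$ is a vertex of the larger polytope, we also get $K(w')\subseteq K(w)\setminus\{w\}$. Repeating this, we find $w'\in K(w)$ which satisfies the hypothesis and is the only lattice point of $K(w')$.

Since $X$ is terminal, for $\sigma\ni\pi(w')$ the nonzero lattice points of $\conv(\Delta_\sigma,w')$ are $w'$ and the $G$-stable generators in $V_\sigma$. All of them are vertices, and in particular $w'$ is primitive. Let $W$ be the star subdivision of $X$ at $w'$. (If $w'$ is on a coloured ray, we only change the label of the ray.) Then $\rho(W/S)=2$ and $W\to S$ satisfies $(*)$.

Let $X'/S'$ be the second Mori fibre space given by Proposition~\ref{prop:criterion}. It satisfies (2) because it is dominated by $W/S$. If $w'$ were not a generator of $X'$, then $X\dashrightarrow X'$ would be a birational contraction over $S$, and $\rho(X/S)=1$ would force $X'/S'=X/S$.
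\end{proof}

\subsection{Removing the colours}

\begin{prop}\label{prop:colours}
At most $2\mu(X)$ links join $X/S$ to a Mori fibre space $G\times^PX_0\to G\times^PS_0$, where $X_0/S_0$ is a toric Mori fibre space with $\mu(X_0)\leq\mu(X)$.
\end{prop}

\begin{proof}
Let $\widehat\Sh(X)$ be defined like $\Sh(X)$, with $\hat v$ in place of $v$. It has volume $\mu(X)$. As in \eqref{eq:simplex}, its part above $\sigma$ is a simplex $\hat\Delta_\sigma\supseteq\Delta_\sigma$ with vertices $\hat v$, for $v\in V_\sigma$. Let $E(X)$ be the set of nonzero lattice points of $\widehat\Sh(X)$ which are not $G$-stable generators of $X$. A complete simplicial fan has no more rays than maximal cones, so the count in Section~\ref{sec:horo} gives $|E(X)|\leq\mu(X)$.

Let $w\in E(X)$. Then $w\notin\Sh(X)$, and $w\in\hat\Delta_\sigma$ whenever $\pi(w)\in\sigma$. So Lemma~\ref{lem:extract} applies, and it gives $w'\in E(X)$ and $X'/S'$. Each simplex of $\widehat\Sh(X')$ lies in some $\hat\Delta_\sigma$. If such a simplex contains a $G$-stable generator $v$ of $X$, then $v$ is a vertex of $\hat\Delta_\sigma$, hence a vertex of the simplex, hence a generator of $X'$. Therefore
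\[
E(X')\subseteq E(X)\setminus\{w'\}\qquad\text{and}\qquad\mu(X')\leq\mu(X).
\]
After at most $\mu(X)$ links we may assume that $E(X)$ is empty. Then no colour is a generator of $X$, since its vector $\alpha_M^\vee$ would be in $E(X)$. So $X=G\times^PX_0$ with $X_0$ terminal. If $|I|\geq2$ we are done.

Otherwise $I=\{\alpha\}$ with $\alpha^\vee_M=0$, and $S=G\times^{P'}X_0$, where $P'\supset P$ is obtained by adding the simple root $\alpha$. Run a toric MMP from $X_0$. Each birational step strictly shrinks the shed, whose volume is a positive integer, so there are fewer than $\mu(X)$ such steps. If $X_0\to R_0$ is the contraction of a step, then $X\to G\times^{P'}R_0$ has relative Picard number two, and it satisfies $(*)$ by Lemma~\ref{lem:move}. So the step induces a link between Mori fibre spaces with circuit $\{\alpha\}$. Finally we reach a toric Mori fibre space $X_0/S_0$, and one link over $G\times^{P'}S_0$ replaces the base by $G\times^PS_0$.
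\end{proof}

\subsection{Making the base terminal}

\begin{prop}\label{prop:base}
Let $X/S$ be a toric Mori fibre space. At most $\mu(X)$ links join it to some $(\PP^1*\Sigma)/\Sigma$, where $\Sigma$ is a terminal model with $\mu(\Sigma)\leq\mu(X)$.
\end{prop}

\begin{proof}
Fix $f\in I$ and let $p\colon N\to N/\Z f$ be the projection. Each $p(\Delta_\sigma)$ is a simplex with vertices $p(v)$, for $v\in V_\sigma\setminus\{f\}$. The volume of $p(\Sh(X))$ is the contribution to $\mu(X)$ of the cones containing $f$. Let $E(X)$ now be the set of lattice points of $p(\Sh(X))$ which are not the image of a generator $v\neq f$ of $X$. Then $|E(X)|\leq\mu(X)$.

Let $u\in E(X)$ and choose $y\in\Sh(X)$ above $u$. Choose $\lambda>0$ such that $w=y-\lambda f$ is a lattice point outside $\Sh(X)$. We check the hypothesis of Lemma~\ref{lem:extract}. Let $\sigma\ni\pi(w)$.
\begin{itemize}
\item An element $v\neq f$ of $V_\sigma$ is a vertex of $\conv(\Delta_\sigma,w)$, since $p(v)$ is a vertex of the image $p(\Delta_\sigma)$ and $p(w)\neq p(v)$.
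\item For $i\in I\setminus\{f\}$, let $\ell_i$ be the linear form equal to $1$ on $V_\sigma\setminus\{i\}$. Then $\ell_i\leq1$ on $\Delta_\sigma$ and $\ell_i(w)<1$. So $f$ is a vertex too.
\end{itemize}
We obtain $w'$ and $X'/S'$. Let $I'$ be the circuit of $X'/S'$.

We claim that $f\in I'$. The elements of $I'$ lie in $\ker\pi$. If $\pi(w')\neq0$, this gives $I'=I$. If $\pi(w')=0$, then $w'\notin\conv(I)$, whereas $\ell_i(w')\leq1$ for all $i\in I\setminus\{f\}$. So $w'$ is in none of the cones spanned by $I\setminus\{i\}$ with $i\neq f$, and it lies in the cone spanned by $I\setminus\{f\}$. That cone is strictly convex, so every positive circuit in $I\cup\{w'\}$ contains $f$.

Thus $E(X')$ is defined, with the same $f$. The point $p(w')$ is a convex combination of points of some $p(\Delta_\sigma)$, in which the non-vertex $u$ has a positive coefficient. Hence $p(w')\in E(X)$. Each simplex of $\Sh(X')$ projects into some $p(\Delta_\sigma)$. If its image contains a nonzero vertex $p(v)$ of $p(\Delta_\sigma)$, then $v$ is a generator of $X'$. A generator $v\neq f$ with $p(v)=0$ exists only if $I=\{\pm f\}$. In that case $\pi(w')=p(w')\neq0$, so $v\in I'$. Therefore
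\[
p(\Sh(X'))\subseteq p(\Sh(X))\qquad\text{and}\qquad E(X')\subseteq E(X)\setminus\{p(w')\}.
\]

After at most $\mu(X)$ links, $E(X)$ is empty. Then $-f$ is a generator, so $I=\{\pm f\}$ and $p=\pi$. Moreover the only lattice points of $p(\Sh(X))$ are the vertices of its simplices. This means that it is the shed of the base, and that the base is terminal. Its volume has not increased.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{lem}\label{lem:straighten}
Let $\Sigma$ be a terminal toric model of dimension $m\geq1$. At most $(m+3)\mu(\Sigma)$ moves join it to some $\PP^1*\Sigma'$, with $\Sigma'$ terminal and $\mu(\Sigma')\leq\mu(\Sigma)$.
\end{lem}

\begin{proof}
An MMP reaches a Mori fibre space in at most $\mu(\Sigma)$ moves and does not increase $\mu$. Then apply Proposition~\ref{prop:base} and Lemma~\ref{lem:length}.
\end{proof}

For the lower bounds we use the Farey graph. Its vertices are the rational lines, or \emph{slopes}, in $\R^2$, and two of them are adjacent if they are spanned by the vectors of a basis of $\Z^2$. We need three classical facts.
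\begin{enumerate}
\item[(F1)] Let $F_j$ be the Fibonacci numbers. The distance between the slopes of $(1,0)$ and $(F_{j+1},F_j)$ grows linearly with $j$. In particular the diameter is infinite.
\item[(F2)] The slopes of nonzero $y,z\in\Z^2$ are at distance at most $|\det(y,z)|$. So if $\conv(0,y,z)$ has lattice width at most $k$, they are at distance at most $2k$: pass through the kernel of a linear form realising the width.
\item[(F3)] The interior of a plane convex body of lattice width greater than $3$ meets every translate of the lattice \cite{Hur90}.
\end{enumerate}

\begin{teo}\label{thm:main}
Let $G/H$ be horospherical of rank $n\geq1$. For Mori fibre spaces $X/S$ and $Y/T$ which are $G/H$-embeddings, let $d(X/S,Y/T)$ be the least number of equivariant Sarkisov links joining them.
\begin{enumerate}
\item If $n\neq2$, then $d(X/S,Y/T)\leq4n^2(\mu(X)+\mu(Y))+510\,n$.
\item If $n=2$, then $d$ is unbounded on the $\PP^2$-bundles $G\times^P\PP^2_e$ over $G/P$, which all have $\mu=3$.
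\item If $n\geq3$, there are smooth $X/S$, with $\mu(X)$ arbitrarily large, at distance at least $\mu(X)/2n$ from $G\times^P\PP^n_e\to G/P$.
\end{enumerate}
\end{teo}

\begin{proof}
(1) Put $\mu=\mu(X)$. By Proposition~\ref{prop:colours}, after $2\mu$ links $X/S$ is induced by a toric Mori fibre space. If $n=1$ this is $\PP^1$ over a point, and the result follows. Let $n\geq3$. Applying $G\times^P$ to a toric link gives an equivariant link, so we continue with toric varieties. In what follows each $\Sigma_a$ is a terminal model of dimension $n-a$ with $\mu(\Sigma_a)\leq\mu$.
\begin{itemize}
\item By Proposition~\ref{prop:base}, at most $\mu$ links lead to $\PP^1*\Sigma_1$.
\item Apply Lemma~\ref{lem:straighten} to $\Sigma_1$. By Lemma~\ref{lem:twist}(2), at most $(n+2)\mu$ links lead to $\PP^1*\PP^1*\Sigma_2$.
\item Apply Lemma~\ref{lem:straighten} to $\Sigma_2$. Each of the at most $(n+1)\mu$ moves gives a link of $\PP^1*\Sigma_2$. This link consists of at most $n+1$ moves, and each of these gives a link of the total space. So at most $(n+1)^2\mu$ links lead to $F*\Sigma_3$, where $F$ is a Bott tower of dimension three.
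\item By Proposition~\ref{prop:bott} and Lemma~\ref{lem:twist}(1), at most $14$ links lead to $\PP^3*\Sigma_3$.
\item For $3\leq a<n$, Lemmas~\ref{lem:straighten} and~\ref{lem:twist}(2) lead from $\PP^a*\Sigma_a$ to $\PP^a*(\PP^1*\Sigma_{a+1})$ in at most $(n-a+3)\mu$ links. By Lemma~\ref{lem:twist}(3) and (4), three more links lead to $\PP^{a+1}*\Sigma_{a+1}$.
\end{itemize}
We arrive at $\PP^n_e$ for some basis $e$. The number of links used from $X/S$ is at most
\[
\Bigl(3+(n+2)+(n+1)^2+\tfrac{n(n+1)}2\Bigr)\mu+14+3(n-3)\ \leq\ 4n^2\mu+5n .
\]
In the same way $Y/T$ is joined to some $\PP^n_{e'}$. Theorem~\ref{thm:monomial} joins $\PP_e^n$ to $\PP^n_{e'}$ by at most $500n$ links.

(2) Let $a$ be the maximum of $1$ and the $a_\alpha$. Let $y,z$ be the primitive vectors on two adjacent rays of a terminal model. The triangle $\frac1a\conv(0,y,z)$ lies in a simplex of the shed, so it has no interior lattice point. By (F3) and (F2), the slopes of $y$ and $z$ are at distance at most $6a$. A move creates at most one new ray, and a link consists of at most four moves. So after $\ell$ links, the slope of every ray is within $24a\ell$ of the slope of a ray of the initial fan. By (F1), the distance from a fixed bundle to $G\times^P\PP^2_e$ is unbounded as $e$ varies.

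(3) Let $\Sigma$ be obtained from $\PP^{n-1}$ by $j$ successive blow-ups of fixed points, and let $X=G\times^P(\PP^1\times\Sigma)$. Then $\mu(X)=2(n+j(n-2))\leq2n(j+1)$, and $\rho(X)$ exceeds $\rho(G\times^P\PP^n_e)$ by $j+1$. A link changes the Picard number by at most one.
\end{proof}

\appendix

\section{Toric threefolds}

\begin{prop}\label{prop:threefolds}
There is a constant $C$ such that every toric birational map between three-dimensional toric Mori fibre spaces $X/S$ and $Y/T$ is a composition of at most $\rho(X)+\rho(Y)+C$ toric links.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:main}, it is enough to reach a Mori fibre space with bounded $\mu$ in at most $\rho(X)$ links. If $S$ is a point, there are finitely many $X$ up to isomorphism \cite{BB92}. If $S$ is a curve, the general fibre is $\PP^2$ and the fibres have multiplicity at most $6$ \cite{MP09}, so $\mu(X)\leq36$.

Let $S$ be a surface, and write $I=\{\pm f\}$. Then $S$ has Du Val singularities \cite{MP08}. As $X$ is smooth in codimension two, the other generators project to primitive vectors. So $X=\PP^1*S$ and $\mu(X)=2\mu(S)$.

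Let $S\to R$ be a $K_S$-negative contraction of a generator $u_1$, with neighbours $u_0$ and $u_2$. The only nontrivial polytope of $X\to R$ projects onto the quadrilateral with vertices $0,u_0,u_1,u_2$. The nonzero lattice points of this quadrilateral lie on the edges $[u_0,u_1]$ and $[u_1,u_2]$. So the lattice points of the polytope lie on its edges $[-f,f]$, $[s(u_0),s(u_1)]$ and $[s(u_1),s(u_2)]$, which are contained in $\Sh(X)$. Hence $(*)$ holds, and there is a link to $(\PP^1*R)/R$.

After fewer than $\rho(X)$ such links, $S$ is one of the finitely many toric Du Val del Pezzo surfaces of Picard number one, or it has an extremal contraction to $\PP^1$. In the latter case its generators are $(\pm1,0)$ and two vectors $(x,h)$. The Du Val condition says that $h$ divides $x-1$ and $x+1$. So $|h|\leq2$ and $\mu(S)\leq8$.
\end{proof}

\section{Horospherical examples of rank at least five}

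We prove Theorem~\ref{thm:picard}. We construct a cone $\tau$ of codimension two, spanned by colours. The cones around $\tau$ define a closed walk on the vertices of the Farey graph, from which we extract a number that changes slowly under moves. Constants may depend on $n$, but not on the index $j$.

\subsection{The homogeneous space}

Let $r=n-3\geq2$, $\Pi=\R^r\times\R$ and $L=\Z^{r+1}\subset\Pi$. We call the last coordinate $h$ the \emph{height}. Consider the simplex
\[
\Theta_0=\Bigl\{x\in\R_{\geq0}^r\ \Big|\ \tfrac23x_1+\tfrac1{3(r-1)}(x_2+\dots+x_r)\leq1\Bigr\}
\]
and its vertex $p=(\frac32,0,\dots,0)$. It has no interior lattice point. Each facet has a lattice point in its relative interior, namely $(1,\dots,1)$ or this point with one coordinate replaced by $0$. So in every direction, some line through a lattice point meets $\Int\Theta_0$.

Keep $p$, and move the other vertices slightly to rational points $q_1,\dots,q_r$ of $\Int\Theta_0$. The new closed simplex $\Theta$ has no lattice point, and $(\frac12,\dots,\frac12)\in\Int\Theta$. By compactness of the set of directions, it still has the above property on lines. In $\Pi$ set
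\[
v=(2p,2),\quad v_-=-v/4,\quad f_i=(2q_i-2p,0)\ \ (1\le i\le r),\quad f_0=-\varepsilon(f_1+\dots+f_r),
\]
with $\varepsilon>0$ rational. Let
\[
\tau=\{v,f_1,\dots,f_r\},\qquad\Lambda=\conv(0,\tau),\qquad Q=\conv(f_0,\dots,f_r,v,v_-).
\]
The slice of $\Lambda$ at height $1$ is $\Theta$. We take $\varepsilon$ so small that the slice of $Q$ at height $1$ has no lattice point either. Then every point of $Q\cap L$ other than $v$ has height $0$.

\begin{lem}\label{lem:ball}
There are a closed ball $\Omega\supset Q$ centred at $0$ and $\eta>0$ with the following property. For every $b\in\partial\Omega$ there are $q\in L$ and $\lambda\in[0,1-\eta)$ such that
\[
q-\lambda b-\eta\Omega\subseteq(1-\lambda-\eta)\Lambda .
\]
\end{lem}

\begin{proof}
For every unit vector $z\in\Pi$, the set $\Int\Lambda+\R z$ meets $L$. If $h(z)=0$, this is the property of $\Theta$. Otherwise, use the lattice point $(1,\dots,1)-2p$, which is in the relative interior of the facet of $\Lambda$ at height $0$. The images of $\R z$ and $\R_{\geq0}z$ in $\Pi/L$ have the same closure. So there are $q\in L$ and $t\geq0$ with $q-tz\in\Int\Lambda$.

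By compactness, finitely many pairs $(q,t)$ suffice for all $z$, with $q-tz$ in a fixed compact subset of $\Int\Lambda$. Let $\Omega$ have large radius $k$, and for $b=kz$ put $\lambda=t/k$. Then $(q-\lambda b)/(1-\lambda)$ stays in a compact subset of $\Int\Lambda$, and any small $\eta$ works.
\end{proof}

Since $v$ is primitive in $L$, there is a linear map $\chi\colon L\to\Z$ with $\chi(v)=1$ which vanishes at no nonzero point of $\Omega\cap L$. Choose an integer $m>\max_{\Omega\cap L}|\chi|$ and set
\[
N=\{(x,y)\in L\times\Z^2\mid y\equiv(\chi(x),0)\bmod m\}\subset\Pi\times\R^2 .
\]
We write points of $N_\R$ as $z=(z',\bar z)$ and identify $\Pi$ with $\Pi\times0$. By construction $N\cap\Omega=\{0\}$.

We choose $G/H$ with lattice $N$ whose colours lie at the $n$ points $f_0,\dots,f_r,v,v_-$. Call them $c_1,\dots,c_n$, and let $a\geq2$ be such that all $ac_i$ are in $N$. Take $G=(\SL_a)^n\times(N\otimes\mathbb C^*)$ and $G/P=(\PP^{a-1})^n$, with fundamental weights $\varpi_1,\dots,\varpi_n$. Let $H\subset P$ be the common kernel of the characters $\xi+\sum_i\langle\xi,ac_i\rangle\varpi_i$, for $\xi\in\mathrm{Hom}(N,\Z)$. Then the $i$-th colour has $\alpha^\vee_M=ac_i$ and $a_\alpha=a$.

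\subsection{A slowly varying quantity}

Call $z\in N_\R$ \emph{marked} if $z'\in\Omega$. Call a pair $x_1,x_2\in N\setminus\Pi$ \emph{wide} if $\conv(0,\bar x_1,\bar x_2)$ has lattice width greater than $3m/\eta$ for $\Z^2$. Let $\beta(x)$ be the Farey distance between the slopes of $\bar x$ and $(1,0)$. By (F2), a pair which is not wide satisfies $|\beta(x_1)-\beta(x_2)|\leq\kappa$, where $\kappa=6m/\eta$.

\begin{lem}\label{lem:rigid}
Let $V_\omega$ be one of the sets attached to a move in Lemma~\ref{lem:move}. If $V_\omega$ contains $\tau$ and a wide pair of marked points $x_1,x_2$, then all its elements are marked.
\end{lem}

\begin{proof}
Otherwise there is $z\in\Delta_\omega$ with $b=z'\in\partial\Omega$. Take $q$ and $\lambda$ from Lemma~\ref{lem:ball}. Let $x$ be an interior point of the simplex $\conv(\Lambda,x_1,x_2)\subseteq\Delta_\omega$. It is marked, so there is $y\in\Lambda$ with
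\[
\lambda z+\eta x+(1-\lambda-\eta)y=(q,\lambda\bar z+\eta\bar x).
\]
This point is interior to $\Delta_\omega$. As $x$ varies, $\lambda\bar z+\eta\bar x$ fills an open triangle of width greater than $3$ for $m\Z^2$. By (F3) this triangle meets $(\chi(q),0)+m\Z^2$. So $\Delta_\omega$ has an interior lattice point, which contradicts $(*)$.
\end{proof}

Let $X$ be a terminal model having a cone with generators $\tau$; we say that $X$ \emph{contains} $\tau$. The maximal cones around $\tau$ have generators $\tau\cup\{x_1,x_2\}$ with $x_i\in N\setminus\Pi$, and they project to a complete fan in $\R^2$. We call the pairs $(x_1,x_2)$, ordered counterclockwise, the \emph{sectors} of $X$. Set
\[
\Phi(X)=\sum\bigl(\beta(x_2)-\beta(x_1)\bigr),
\]
where the sum is over the sectors in which both points are marked.

\begin{lem}\label{lem:Phi}
Let $X\dashrightarrow X'$ be a move, where $X$ contains $\tau$. If $X'$ contains $\tau$, then $|\Phi(X)-\Phi(X')|\leq12\kappa$. If not, then $|\Phi(X)|$ is at most $\kappa$ times the number of generators of $X$.
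\end{lem}

\begin{proof}
Group the sectors according to the cone $\omega$ of Lemma~\ref{lem:move} in which they lie. For such an $\omega$, the set $V_\omega\setminus\tau$ has at most three elements. So $\omega$ contains at most three sectors, and they tile the image $\bar\omega\subseteq\R^2$ of $\omega$. There are two cases.
\begin{enumerate}
\item[(a)] Some element of $V_\omega$ is not marked. By Lemma~\ref{lem:rigid}, each sector in $\omega$ contributes at most $\kappa$ in absolute value.
\item[(b)] All the elements are marked. Then the contribution of $\omega$ telescopes and depends only on $\bar\omega$. It is zero if $\bar\omega$ is the plane or a half-plane, since opposite vectors have the same slope.
\end{enumerate}

Suppose that $X'$ contains $\tau$. If $X$ and $X'$ have different sectors in $\omega$, then $V_\omega\setminus\tau$ consists of three points outside $\Pi$, and $V_\omega$ contains the circuit $J$. A fixed element of $J\setminus\tau$ then has a nonzero image in all these $\bar\omega$. As they have disjoint interiors, there are at most two of them. Each changes $\Phi$ by at most $6\kappa$.

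Suppose that $X'$ does not contain $\tau$, and let $\bar\omega$ be strictly convex. Then $\omega\cap\Pi$ is a face of $\omega$. If $V_\omega\cap\Pi$ were equal to $\tau$, this face would be a cone of $X'$ with generators $\tau$. So $V_\omega\cap\Pi$ has another element. It is neither $f_0$ nor $v_-$, because $\omega$ is strictly convex. It is therefore a nonzero point of $N\cap\Pi$, which is not marked. Hence every $\omega$ as in (b) contributes zero, and (a) gives the bound.
\end{proof}

\subsection{The varieties}

\begin{proof}[Proof of Theorem~\ref{thm:picard}]
Let $j$ be a large multiple of the period of the Fibonacci sequence modulo $m$. The following are primitive vectors of $N$:
\[
e_1=(0,(m,0)),\quad e_2=(0,(0,m)),\quad e_3=-e_1-e_2,\quad w=(v,(F_{j+1},F_j)).
\]
Take the product of the three complete fans with generators $\{f_0,\dots,f_r\}$, $\{v,v_-\}$ and $\{e_1,e_2,e_3\}$. Let $\Sigma_j$ be its star subdivision at $w\in\langle v,e_1,e_2\rangle$. The shed of $\Sigma_j$ projects into $Q$. Its part above $v$ is the segment $[v,w]$, whose only lattice point is $w$. Its other nonzero lattice points have height $0$. They form a finite set $E$, which is independent of $j$ and disjoint from $\Pi$.

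We now fold this fan. Let $\varphi$ be linear on each cone of $\Sigma_j$, equal to $2mF_{j+1}$ at $e_2$ and to $0$ at the other generators. In the coordinates $\bar z=(y_1,y_2)$, on a cone containing $e_2$ it is one of
\[
2F_{j+1}y_2,\qquad2F_{j+1}(y_2-y_1),\qquad F_{j+1}(2y_2-F_jh),\qquad2(F_{j+1}y_2-F_jy_1).
\]
So $\varphi$ is integral on $N$, and it is invariant under translation by the span of the $f_i$. Fix a nonzero $u\in N$ in this span. The map $g(z)=z+\varphi(z)u$ is a piecewise linear bijection which preserves $N$, fixes $\Pi$ pointwise and does not change $\bar z$. The fan $g(\Sigma_j)$ is projective, as it is obtained from a twisted product by changing a lift. The nonzero lattice points of its shed are $w$ and those of $g(E)$.

As long as the shed has a primitive lattice point which is not a $G$-stable generator, make the star subdivision at that point. This does not enlarge the shed. After at most $|E|$ steps we get a terminal model $Z_j$, with a bounded number of generators, in which $\tau\cup\{w\}$ still spans a cone.

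The point $w$ is marked, and it belongs to two sectors $(x_1,w)$ and $(w,x_2)$ of $Z_j$. The point $x_1$ lies in $\conv(0,f_1,\dots,f_r,e_1)$, so it is marked. We have $x_2=g(z)$ for a lattice point $z\notin\Pi$ of $\conv(0,f_1,\dots,f_r,e_2)$. Then $\varphi(z)\geq2F_{j+1}$, so $x_2$ is not marked for large $j$. Since $\beta$ is bounded on $g(E)$, we get
\[
\Phi(Z_j)=\beta(w)+O(1).
\]

Run an MMP from $Z_j$ to a Mori fibre space $X_j/S_j$. It has a bounded number of steps, since there are boundedly many fans on the available generators. The number $\rho(X_j)$ is bounded. The generators have coordinates $O(F_{j+1})$, so $\log\mu(X_j)=O(j)$.

Let $Y/T$ be a bundle $G\times^P\PP^n_e\to G/P$. It does not contain $\tau$. Suppose that $\ell$ links join $X_j/S_j$ to $Y/T$. By Lemma~\ref{lem:length}, a chain of $k\leq(n+2)\ell+O(1)$ moves joins $Z_j$ to $Y$. Let $X$ be the model just before the first one in the chain which does not contain $\tau$. It has at most $k+O(1)$ generators. Lemma~\ref{lem:Phi} gives
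\[
|\Phi(Z_j)|\leq12\kappa k+|\Phi(X)|\leq13\kappa k+O(1).
\]
By (F1), $\beta(w)$ grows linearly with $j$. Hence $\ell\geq cj$ for some $c>0$ and all large $j$, which proves the theorem.
\end{proof}

\end{document}
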